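\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}

\title[Chaos in hyperspace]{On chaos in hyperspace of continua and the disjoint arcs property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which absolute neighborhood retracts and which locally connected curves $X$ admit a map whose induced map $\tilde f$ on the hyperspace $C(X)$ of subcontinua is transitive. They are exactly those with the disjoint arcs property, and on each of them $\tilde f$ can be made mixing with dense periodic points. Among locally connected curves this leaves only the Menger curve.

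On an absolute neighborhood retract with this property, $\tilde f$ can be made exact if and only if the fundamental group is finite. Mixing of $\tilde f$ is realized by homeomorphisms of the Menger curve and of every compact connected piecewise linear manifold of dimension at least three.
\end{abstract}
\maketitle

\section{Introduction}

A continuous selfmap $f$ of a compact metric space $X$ moves sets as well as points. It induces a map $\bar f$ on the hyperspace $2^X$ of nonempty compact sets and a map $\tilde f$ on the hyperspace $C(X)$ of subcontinua. The comparison of such induced systems with $(X,f)$ was begun by Bauer and Sigmund~\cite{BS}. Transitivity of $\bar f$ is well understood, being equivalent to weak mixing of $f$~\cite{Banks,Peris}. For $\tilde f$ the topology of $X$ interferes. Jeli\'c and Oprocha~\cite{JO} proved that on a topological graph a nondegenerate recurrent continuum is periodic or comes from an irrational rotation, and they deduced that $f$ and $\tilde f$ have the same entropy. On graphs, then, nondegenerate continua add very little to the dynamics. We ask on which spaces the opposite can happen, so that the orbit of a single continuum is dense in $C(X)$.

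The dividing line turns out to be a general position property. A space has the \emph{disjoint arcs property} if any two paths in it can be uniformly approximated by paths with disjoint images. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a nondegenerate continuum which is an absolute neighborhood retract, or which is $n$-dimensional and locally $(n-1)$-connected for some $n\ge1$. The following are equivalent.
\begin{enumerate}[(1)]
\item There is a map $f\colon X\to X$ such that $\tilde f$ is transitive.
\item There are maps $f\colon X\to X$, arbitrarily close to the identity, such that $\tilde f$ is mixing and has dense periodic points.
\item $X$ has the disjoint arcs property.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(3)$ holds for every locally connected continuum. Its converse does not (Example~\ref{ex}), so a hypothesis on $X$ is needed. The one we use covers all compact connected polyhedra and manifolds and, with $n=1$, all locally connected curves.

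\begin{corollary}\label{cor:main}
A locally connected curve admits a map with transitive $\tilde f$ if and only if it is the Menger curve. A nondegenerate compact connected topological manifold admits such a map if and only if its dimension is at least three.
\end{corollary}

For topological exactness there is exactly one further obstruction.

\begin{theorem}\label{thm:exact}
Let $X$ be as in Theorem~\ref{thm:main}. There is a map $f\colon X\to X$ with exact $\tilde f$ if and only if either $X$ is the Menger curve, or $X$ has the disjoint arcs property and finite fundamental group. In both cases $\tilde f$ can be chosen to have dense periodic points as well.
\end{theorem}

For the spaces of Corollary~\ref{cor:main} we also obtain invertible examples, assuming a piecewise linear (PL) structure in the case of manifolds. Every smooth manifold and every $3$-manifold has one.

\begin{theorem}\label{thm:homeo}\leavevmode
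\begin{enumerate}[(1)]
\item The Menger curve has a homeomorphism $f$ such that $\tilde f$ is mixing and has dense periodic points.
\item Every compact connected PL manifold of dimension at least three, with or without boundary, has a homeomorphism $f$ such that $\tilde f$ is mixing. It also has a homeomorphism $f$ of zero topological entropy such that $\tilde f$ is weakly mixing.
\end{enumerate}
\end{theorem}

Earlier results on this problem are mostly negative. Kwietniak and Oprocha~\cite{KO} showed that $\tilde f$ is never transitive on a graph. Acosta, Illanes and M\'endez-Lango~\cite{AIM} proved the same for dendrites and for continua of type $\lambda$, and further obstructions were given in~\cite{CGR}. Carvalho and Darji~\cite{CD} excluded all continuum-wise expansive homeomorphisms, and in particular Anosov diffeomorphisms. On the positive side, it is shown in~\cite{AIM} that the shift on the Hilbert cube has transitive $\tilde f$. See also~\cite{JO2} for the limit sets of $\tilde f$ on graphs.

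The difficulty is that a continuum which almost fills $X$ has to be brought into a small ball and then spread out again in any prescribed shape. The usual sources of chaos prevent this, because they keep large continua large. We use two constructions. The first produces a map through which paths can be lifted with strong contraction at a sequence of scales. Passing from approximate lifts to exact ones by successive corrections is a familiar device in the theory of Menger compacta and $UV^k$-maps~\cite{Bestvina,BFM}. Induced dynamics on spaces of maps, of which our space of paths is an instance, was studied in~\cite{AKS,AAN}. The second construction uses approximation by conjugation, in the spirit of Anosov and Katok~\cite{AK} and Fathi and Herman~\cite{FH}. A general manifold has no circle action, so we start instead from a homeomorphism for which most points wander. In both cases invertibility comes from Brown's theorem on inverse limits~\cite{Brown}, used as in~\cite{BM}.

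Section~\ref{sec:prelim} collects definitions and the known theorems we need. Section~\ref{sec:necessary} establishes the necessary conditions. The two constructions occupy Sections~\ref{sec:lifting} and~\ref{sec:manifolds}, and Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Continua and paths}
All maps are continuous. A \emph{continuum} is a nonempty compact connected metric space, and the base space $X$ always has more than one point. A \emph{curve} is a one-dimensional continuum, and a \emph{Peano continuum} is a locally connected one. In a Peano continuum connected open sets are path connected, and sufficiently close points are joined by paths of small diameter. We write ANR for absolute neighborhood retract and $LC^n$ for locally $n$-connected. A point $c$ is a \emph{local cut point} if $U\setminus\{c\}$ is disconnected for some connected open set $U$.

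The letter $d$ denotes the metric of $X$ and also the uniform distance between maps into $X$. We often omit the sign of composition. Let $P(X)$ be the space of paths $\alpha\colon[0,1]\to X$, and let $|\alpha|$ be the image of $\alpha$. A \emph{$\sigma$-chain of length $m$} is a sequence of paths $\gamma_0,\dots,\gamma_m$ with $d(\gamma_{i-1},\gamma_i)\le\sigma$. If $X$ is a Peano continuum then $P(X)$ is connected, since each path can be contracted to its initial point. Hence, for each $\sigma>0$, any two paths are joined by $\sigma$-chains of every sufficiently large length.

A \emph{finite graph} is a compact polyhedron of dimension at most one, not necessarily connected. If $u$ maps a finite graph into a Peano continuum, then a small perturbation of $u$ on a subpolyhedron extends to a small perturbation of $u$.

We call a closed subset $Z$ of a Peano continuum \emph{thin} if $V\setminus Z$ is nonempty and connected for every nonempty connected open set $V$. A finite union of thin sets is thin. Every path can be approximated by paths missing a given thin set. In an $m$-manifold, the boundary and all closed sets of dimension at most $m-2$ are thin~\cite[Chapter IV]{HW}. If $m\ge3$, finite unions of arcs are therefore thin. Every path can be approximated by one whose image is such a union, so manifolds of dimension at least three have the disjoint arcs property.

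\subsection{Dynamical systems}
A selfmap $g$ of a compact metric space is \emph{transitive} if for all nonempty open sets $U,V$ there is $n\ge1$ with $g^n(U)\cap V\ne\emptyset$. It is \emph{mixing} if this holds for all large $n$, and \emph{weakly mixing} if $g\times g$ is transitive. It is \emph{exact} if every nonempty open set is mapped onto the whole space by some iterate. A transitive map has a point with dense forward orbit. For topological entropy we refer to~\cite{Walters}.

The \emph{natural extension} of a surjection $g$ is the shift homeomorphism on the inverse limit with bonding map $g$. It has the same entropy as $g$, and it inherits from $g$ each of mixing, weak mixing and density of periodic points.

\subsection{Hyperspaces}
We equip $C(X)$ with the Hausdorff metric $d_H$. It is then a nondegenerate continuum~\cite{Nadler}, and $\tilde f(A)=f(A)$ defines a selfmap of it. Clearly $d_H(|\alpha|,|\beta|)\le d(\alpha,\beta)$. For open $U\subset X$ let $\langle U\rangle$ be the open set of all continua contained in $U$.

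Suppose that $X$ is a Peano continuum and $\W$ is a neighborhood of $A\in C(X)$. Inside any neighborhood of $A$ there are a connected open set $V\supset A$ and nonempty open sets $V_1,\dots,V_r\subset V$ such that
\begin{equation}\label{eq:vietoris}
\text{every continuum in $V$ which meets $V_1,\dots,V_r$ belongs to $\W$.}
\end{equation}
So the images of paths are dense in $C(X)$, even if the paths are required to miss a given thin set.

A \emph{near-homeomorphism} of $X$ is a uniform limit of homeomorphisms of $X$.

\begin{lemma}\label{lem:brown}
If $f$ is a near-homeomorphism of $X$, then $X$ has a homeomorphism $F$ with the same entropy as $f$ such that $\tilde F$ is conjugate to the natural extension of $\tilde f$.
\end{lemma}
\begin{proof}
Both $f$ and $\tilde f$ are uniform limits of surjections, hence surjective. By Brown's theorem~\cite{Brown}, the inverse limit $X_\infty$ of $X$ with the near-homeomorphism $f$ as bonding map is homeomorphic to $X$. Let $F$ be the shift on $X_\infty$. Sending a subcontinuum of $X_\infty$ to the sequence of its projections gives a homeomorphism of $C(X_\infty)$ onto the inverse limit of $C(X)$ with bonding map $\tilde f$ (see~\cite{Nadler}). It conjugates $\tilde F$ to the shift.
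\end{proof}

\subsection{Extension of maps and the Menger curve}
The next two theorems are known. For the first see~\cite{Hu} and~\cite[Chapter 2]{Bestvina}. The second is due to Anderson~\cite{Anderson} and Bestvina~\cite{Bestvina}; see also~\cite[Chapter 4]{Chig}.

\begin{theorem}\label{thm:ext}
Let $X$ be as in Theorem~\ref{thm:main}. For every $\rho>0$ there is $\delta>0$ with the following property. If $g\colon X\to X$ is a map, $F\subset X$ is closed and $h\colon F\to X$ satisfies $d(h,g|_F)<\delta$, then $h$ extends to a selfmap of $X$ within distance $\rho$ of $g$. If $X$ is a Peano curve, then every map from a closed subset of $X$ into $X$ extends over $X$.
\end{theorem}

A closed subset of the Menger curve is a \emph{$Z$-set} if every path can be approximated by paths missing it.

\begin{theorem}\label{thm:menger}
For a Peano curve $X$ the following are equivalent: $X$ is the Menger curve; $X$ has the disjoint arcs property; $X$ has no local cut points and no nonempty open subset of $X$ embeds in the plane.

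For every $\rho>0$ there is $\delta>0$ such that each homeomorphism between two $Z$-sets of the Menger curve which moves points by less than $\delta$ extends to a homeomorphism of the Menger curve which moves points by at most $\rho$.
\end{theorem}

\section{Transitive continua and disjoint arcs}\label{sec:necessary}

We begin with a simple observation of the kind used for the negative results in~\cite{AIM}.

\begin{lemma}\label{lem:disjoint}
If $A\in C(X)$ has dense orbit under $\tilde f$, then the sets $f^i(A)$, $i\ge0$, are pairwise disjoint.
\end{lemma}
\begin{proof}
Suppose that $f^s(A)$ meets $f^{s+n}(A)$, where $n\ge1$. The family of continua $B$ with $B\cap f^n(B)\ne\emptyset$ is closed and invariant, and it contains $f^s(A)$. The orbit of $f^s(A)$ is dense because $C(X)$ has no isolated points. So the family contains all singletons, that is, $f^n=\id$. Then the orbit of $A$ is finite, a contradiction.
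\end{proof}

\begin{lemma}\label{lem:dap}
If $X$ is a Peano continuum and $\tilde f$ is transitive, then $X$ has the disjoint arcs property.
\end{lemma}
\begin{proof}
A dense orbit visits every nonempty open set infinitely often, so Lemma~\ref{lem:disjoint} gives:
\begin{equation}\label{eq:dcp}
\text{for nonempty open $\U,\V\subset C(X)$ there are disjoint $A\in\U$ and $B\in\V$.}
\end{equation}
Suppose that $U$ is connected and open and that $U\setminus\{c\}$ splits into two nonempty disjoint open sets. The continua in $U$ meeting both of them form a nonempty open family, and all contain $c$. This contradicts~\eqref{eq:dcp}. Hence finite sets are thin.

Let $\alpha,\beta$ be paths and $\eps>0$. Choose $m$ and connected open sets $U_i,V_i$ of diameter less than $\eps$ which contain the images of $[\frac{i-1}m,\frac im]$ under $\alpha$ and $\beta$ respectively. Choose pairwise distinct points $a_0,\dots,a_m,b_0,\dots,b_m$ with $a_{i-1},a_i\in U_i$ and $b_{i-1},b_i\in V_i$. As finite sets are thin, there are continua $A_i,B_j$ such that
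\begin{equation}\label{eq:pieces}
\begin{gathered}
a_{i-1},a_i\in A_i\subset U_i\setminus\{b_0,\dots,b_m\},\\
b_{j-1},b_j\in B_j\subset V_j\setminus\{a_0,\dots,a_m\}.
\end{gathered}
\end{equation}

We make $A_i$ disjoint from $B_j$, one pair at a time. Fix $i,j$. Take neighborhoods $U\supset A_i$ and $V\supset B_j$, open and so small that replacing $A_i$ and $B_j$ by subsets of $U$ and $V$ preserves the inclusions in~\eqref{eq:pieces} and the disjointness of all pairs treated earlier. Choose small compact connected neighborhoods $K_1,K_2\subset U$ of $a_{i-1},a_i$ and $L_1,L_2\subset V$ of $b_{j-1},b_j$. Put $K=K_1\cup K_2$ and $L=L_1\cup L_2$. We may assume that $K$ misses $B_j\cup L$ and that $L$ misses $A_i$.

The continua in $U\setminus L$ meeting $\Int K_1$ and $\Int K_2$ form an open family containing $A_i$. The continua in $V\setminus K$ meeting $\Int L_1$ and $\Int L_2$ form one containing $B_j$. By~\eqref{eq:dcp} these families have disjoint members $A'$ and $B'$. Replace $A_i$ by $A'\cup K$ and $B_j$ by $B'\cup L$. The new continua are disjoint and satisfy~\eqref{eq:pieces}.

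After all pairs have been treated, $\bigcup A_i$ and $\bigcup B_j$ are disjoint compact sets. Join $a_{i-1}$ to $a_i$ by a path in a small connected open neighborhood of $A_i$, and do the same for each $B_j$. The two concatenations are disjoint paths within $\eps$ of $\alpha$ and $\beta$.
\end{proof}

The disjoint arcs property will be applied through the following standard consequence.

\begin{lemma}\label{lem:supply}
Let $X$ be a Peano continuum with the disjoint arcs property. There is a countable family $\mathcal S$ of embeddings of finite graphs into $X$, with pairwise disjoint images, such that each map of a finite graph into $X$ is approximated arbitrarily well by infinitely many members of $\mathcal S$.
\end{lemma}
\begin{proof}
List the finite graphs up to homeomorphism as $G_1,G_2,\dots$, each occurring infinitely often, and let $\Gamma$ be their disjoint union. The maps $u=(u_i)\colon\Gamma\to X$ form a completely metrizable space in the product topology. Consider the countable family consisting of the isolated vertices of $\Gamma$ and the closed subintervals of edges with rational endpoints. If $J,J'$ are disjoint members, then $u(J)\cap u(J')=\emptyset$ is an open condition, and it is dense by the disjoint arcs property. So a generic $u$ is injective.

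Next fix a graph $G$ from the list, a member of a countable base of the space of maps $G\to X$, and an integer $m$. The condition that $u_i$ belongs to this member for some $i>m$ with $G_i=G$ is also open and dense. By Baire's theorem some $u$ satisfies all these conditions, and we put $\mathcal S=\{u_i\}$.
\end{proof}

In particular, embeddings are dense in $P(X)$ and arcs are dense in $C(X)$.

\begin{lemma}\label{lem:pi1}
If $X$ is an $LC^1$ continuum and $\tilde f$ is exact, then $\pi_1(X)$ is finite.
\end{lemma}
\begin{proof}
Let $Y\to X$ be the universal covering. Choose a nonempty open set $U$ whose closure lies in an evenly covered open set, and let $K_0\subset Y$ be a compact lift of $\overline U$. There is $n$ with $\tilde f^n(\langle U\rangle)=C(X)$. Let $K$ be the image of $K_0$ under a lift of $f^n$ to $Y$. Every subcontinuum of $X$ is then the projection of a subcontinuum of $K$. The components of the preimage of an arc are its lifts, so every arc in $X$ has a lift contained in $K$.

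Fix a nonempty relatively compact open set $V\subset Y$. The set $\Delta$ of deck transformations $\tau$ with $\tau(V)\cap K\ne\emptyset$ is finite. Let $V'\subset Y$ be any nonempty open set. Project a path from $V$ to $V'$ and, using Lemmas~\ref{lem:dap} and~\ref{lem:supply}, approximate the projection by an embedding. We obtain an arc with a lift running from $V$ to $V'$. Some deck transformation $\tau$ carries this lift into $K$. Then $\tau\in\Delta$ and $V'$ meets $\tau^{-1}(K)$. So the compact set $\bigcup_{\tau\in\Delta}\tau^{-1}(K)$ is dense in $Y$. Hence $Y$ is compact and the covering is finite.
\end{proof}

\section{Lifting of paths}\label{sec:lifting}

The first construction rests on the fact that, at any given scale, one finite graph carries all paths.

\begin{lemma}\label{lem:graph}
Let $Y$ be a Peano continuum, $R\subset Y$ a nonempty closed set and $\theta>0$. There are a finite graph $G$ and a map $u$ from $G$ into the open $\theta$-neighborhood of $R$ such that for every path $\gamma$ in $R$ there is a path $\gamma'$ in $G$ with $d(u\gamma',\gamma)<\theta$.
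\end{lemma}
\begin{proof}
Choose $\sigma<\theta/4$ so that points at distance less than $3\sigma$ are joined by a path of diameter less than $\theta/2$. The vertices of $G$ are the points of a finite $\sigma$-net in $R$. Two of them span an edge if their distance is less than $3\sigma$, and $u$ maps this edge to such a path. Given $\gamma$, divide $[0,1]$ by points $t_i$ into intervals whose images have diameter less than $\sigma$. Choose vertices $v_i$ within $\sigma$ of $\gamma(t_i)$. On $[t_{i-1},t_i]$ let $\gamma'$ follow the edge from $v_{i-1}$ to $v_i$, or stay constant if they coincide. Then $d(u\gamma',\gamma)\le\theta/2+2\sigma<\theta$.
\end{proof}

Fix a Peano continuum $X$ and positive numbers $\eps_0,\eps_1,\dots$ with $\eps_{k+1}\le\eps_k/2$. We will construct uniformly convergent maps $f_0=\id,f_1,f_2,\dots$ of $X$ with the following property for every $j\ge0$.
\begin{itemize}
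\item[$(L_j)$] If $\alpha,\beta$ are paths with $d(f_j\alpha,\beta)\le\eps_j$, then there is a path $\alpha'$ with $d(\alpha',\alpha)\le\eps_{j+1}/4$ and $d(f_{j+1}\alpha',\beta)\le\eps_{j+1}/4$.
\end{itemize}
We write $f_\infty=\lim f_k$ and $\eps_\infty=0$. The next lemma is needed both during the construction and in the limit.

\begin{lemma}\label{lem:shadow}
Let $1\le k\le\infty$, and suppose that $(L_i)$ holds for all $i<k$. Let $0\le j<k$ and $\alpha,\beta\in P(X)$. Suppose that $\beta$ is joined to $f_1f_2\cdots f_j\alpha$ by an $\eps_0/2$-chain of length $m\ge1$, and put $n=m+j$. Then there are paths $\alpha_0=\beta,\alpha_1,\dots,\alpha_n$ such that
\[
d(\alpha_n,\alpha)\le\eps_{j+1}/2\qquad\text{and}\qquad d(f_k\alpha_i,\alpha_{i-1})\le\eps_k/4\quad(1\le i\le n).
\]
\end{lemma}
\begin{proof}
We first show that for $l<k$ and paths $\gamma,\zeta$ with $d(f_l\gamma,\zeta)\le\eps_l$ there is a path $\gamma'$ satisfying
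\begin{equation}\label{eq:refine}
d(\gamma',\gamma)\le\eps_{l+1}/2,\qquad d(f_k\gamma',\zeta)\le\eps_k/4.
\end{equation}
Apply $(L_l),(L_{l+1}),\dots$ in turn, always with the same target $\zeta$. The conclusion of each gives the hypothesis of the next. The total displacement is at most $\sum_{i>l}\eps_i/4\le\eps_{l+1}/2$. If $k$ is finite we stop after $(L_{k-1})$. If $k=\infty$, the paths converge uniformly to a path $\gamma'$ with $f_\infty\gamma'=\zeta$.

Let $\gamma_0=\beta,\dots,\gamma_m$ be the given chain. Continue it by $\gamma_{m+i}=f_{i+1}\cdots f_j\alpha$ for $1\le i\le j$, so that $\gamma_n=\alpha$. Put $l(i)=\max\{0,i-m\}$. Since $f_0=\id$, we have
\[
d(f_{l(i)}\gamma_i,\gamma_{i-1})\le\eps_{l(i)}/2\qquad(1\le i\le n).
\]
We choose $\alpha_i$ inductively with $d(\alpha_i,\gamma_i)\le\eps_{l(i)+1}/2$, starting from $\alpha_0=\gamma_0$. As $l(i)\le l(i-1)+1$, the inductive hypothesis gives $d(\alpha_{i-1},\gamma_{i-1})\le\eps_{l(i)}/2$. Therefore $d(f_{l(i)}\gamma_i,\alpha_{i-1})\le\eps_{l(i)}$, and~\eqref{eq:refine} provides $\alpha_i$. Finally, $l(n)=j$.
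\end{proof}

\begin{theorem}\label{thm:construction}
Let $X$ be a Peano continuum with the disjoint arcs property. Let $\eps_k$ be as above and let $\rho_k>0$ be summable. Assume that for each $k$ the extension property of Theorem~\ref{thm:ext} holds with $\rho=\rho_k$ and $\delta=2\eps_k$. Then there is a map $f$ with $d(f,\id)\le\sum\rho_k$ such that $\tilde f$ is mixing and has dense periodic points.

If there is $m$ such that any two paths are joined by an $\eps_0/2$-chain of length $m$, then $\tilde f$ is also exact.
\end{theorem}
\begin{proof}
Let $\mathcal S$ be given by Lemma~\ref{lem:supply}. Each step uses finitely many members of $\mathcal S$, and no member is used twice. Fix a sequence of paths $(\xi_k)_{k\ge1}$ every tail of which is dense in $P(X)$. Together with $f_k$ we construct a set $F_k$, which is a finite union of images of members of $\mathcal S$ and is mapped homeomorphically onto itself by $f_k$. We start with $f_0=\id$ and $F_0=\emptyset$. Given $f_k$ and $F_k$, we define a map $h$ on three disjoint closed sets.

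\emph{Old periodic arcs.} On $F_k$ put $h=f_k$.

\emph{A graph of lifts.} Give $X\times X$ the maximum metric and let
\[
R=\{(x,y)\colon d(f_k(x),y)\le\eps_k\}.
\]
Choose $\theta<\eps_{k+1}/8$ so small that $d(f_k(x),y)<2\eps_k$ on the $2\theta$-neighborhood of $R$. Lemma~\ref{lem:graph} gives a finite graph $G$ and a map $u=(u_1,u_2)\colon G\to X\times X$. Choose new members $e,e'\in\mathcal S$ within $\theta$ of $u_1,u_2$ respectively. On $e(G)$ put $h=e'e^{-1}$. By the choice of $\theta$, the distance from $h$ to $f_k$ on this set is less than $2\eps_k$.

\emph{New periodic arcs.} This part is omitted when $k=0$. Apply Lemma~\ref{lem:shadow} with $j=k-1$ and $\alpha=\beta=\xi_k$. The resulting paths satisfy
\[
d(\alpha_n,\xi_k)\le\tfrac12\eps_k,\quad d(f_k\alpha_1,\alpha_n)\le\tfrac34\eps_k,\quad d(f_k\alpha_i,\alpha_{i-1})\le\tfrac14\eps_k\ \ (2\le i\le n).
\]
Approximate $\alpha_1,\dots,\alpha_n$ by new members $e_1,\dots,e_n\in\mathcal S$, and write $e_0=e_n$. If the approximation is close enough, then $d(e_n,\xi_k)<\eps_k$ and $d(f_ke_i,e_{i-1})<\eps_k$ for $1\le i\le n$. On $|e_i|$ put $h=e_{i-1}e_i^{-1}$. Let $F_{k+1}$ be the union of $F_k$ and these arcs.

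Now $h$ is defined on $F_{k+1}\cup e(G)$, and its distance from $f_k$ there is less than $2\eps_k$. Extend it to a map $f_{k+1}$ with $d(f_{k+1},f_k)\le\rho_k$.

To verify $(L_k)$, let $d(f_k\alpha,\beta)\le\eps_k$. Then $(\alpha,\beta)$ is a path in $R$, so it is within $\theta$ of $u\gamma'$ for some path $\gamma'$ in $G$. The path $\alpha'=e\gamma'$ is within $2\theta$ of $\alpha$, and $f_{k+1}\alpha'=e'\gamma'$ is within $2\theta$ of $\beta$. This completes the induction.

Let $f=\lim f_k$. It agrees with $f_k$ on $F_k$. So for every $k\ge1$ there is a periodic arc within $\eps_k$ of $|\xi_k|$, and the periodic points of $\tilde f$ are dense.

Let $\U,\V\subset C(X)$ be nonempty and open. Choose paths with $|\alpha|\in\U$ and $|\beta|\in\V$. Choose $j$ so that the closed ball $\mathcal K\subset C(X)$ of radius $\eps_{j+1}/2$ about $|\alpha|$ lies in $\U$. Lemma~\ref{lem:shadow} with $k=\infty$ applies for all large $m$. Hence for all large $n$ there is a path $\alpha_n$ with $|\alpha_n|\in\mathcal K$ and $f^n\alpha_n=\beta$. Thus $\tilde f$ is mixing.

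If one length $m$ works for all pairs of paths, then the compact set $\tilde f^{m+j}(\mathcal K)$ contains $|\beta|$ for every path $\beta$. So it equals $C(X)$, and $\tilde f$ is exact.
\end{proof}

\begin{corollary}\label{cor:near}
The Menger curve has a near-homeomorphism $f$ such that $\tilde f$ is mixing and has dense periodic points.
\end{corollary}
\begin{proof}
Choose $\eps_k$ so that the last assertion of Theorem~\ref{thm:menger} holds with $\rho=2^{-k}$ and $\delta=2\eps_k$. We repeat the preceding proof, keeping every $f_k$ a homeomorphism. The map $h$ is a homeomorphism of $F=F_{k+1}\cup e(G)$ onto $F_{k+1}\cup e'(G)$. Both are $Z$-sets, since any path can be approximated by unused members of $\mathcal S$. So $hf_k^{-1}\colon f_k(F)\to h(F)$ is a homeomorphism between $Z$-sets which moves points by less than $2\eps_k$. Extend it to a homeomorphism $H$ with $d(H,\id)\le2^{-k}$, and put $f_{k+1}=Hf_k$. The rest of the proof is unchanged.
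\end{proof}

\begin{lemma}\label{lem:bounded}
Let $X$ be an $LC^1$ continuum with finite fundamental group. For every $\sigma>0$ there is $m$ such that any two paths in $X$ are joined by a $\sigma$-chain of length $m$.
\end{lemma}
\begin{proof}
The universal cover $Y$ is a Peano continuum, paths lift to it, and the projection is uniformly continuous. So it suffices to prove the statement for $Y$. Apply Lemma~\ref{lem:graph} with $R=Y$ and $\theta=\sigma$. As $Y$ is simply connected, there is a homotopy $(u_t)$ from $u\colon G\to Y$ to a constant map. Choose $r$ such that $d(u_{(i-1)/r},u_{i/r})\le\sigma$ for $1\le i\le r$. For any path $\gamma$, the paths $\gamma,u_0\gamma',u_{1/r}\gamma',\dots,u_1\gamma'$ form a $\sigma$-chain from $\gamma$ to a constant path independent of $\gamma$. Take $m=2r+2$.
\end{proof}

\section{Homeomorphisms of manifolds}\label{sec:manifolds}

Throughout this section $M$ is a compact connected PL manifold of dimension $m\ge3$. We begin with a homeomorphism whose dynamics is very simple off a thin set.

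\begin{lemma}\label{lem:model}
There are a homeomorphism $g_0$ of $M$ with zero entropy, a fixed point $p$ of $g_0$, and an open set $O=g_0(O)$ in the interior of $M$ such that:
\begin{enumerate}[(1)]
\item $M\setminus O$ is thin;
\item as $i\to\pm\infty$, the maps $g_0^i$ converge uniformly on compact subsets of $O$ to maps $\pi_\pm\colon O\to M\setminus O$;
\item $p\in\pi_+(O)\cap\pi_-(O)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a PL triangulation of $M$ with a vertex $v_0$ in the interior of $M$, and pass to its barycentric subdivision. A vertex of the subdivision has \emph{type} $j$ if it is the barycenter of a $j$-simplex. The vertices of any simplex of the subdivision have distinct types. Define $\varphi\colon M\to M$ by multiplying the barycentric coordinates of types $0,1$ by $2$, multiplying those of types $m-1,m$ by $1/2$, and normalizing. These four types are distinct because $m\ge3$. The map $\varphi$ is a homeomorphism preserving every simplex. Each of its orbits converges to a fixed point, so its entropy is zero by the variational principle.

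Let $Z_+$ be the set where the coordinates of types $0,1$ vanish, and let $Z_-$ be the set where those of types $m-1,m$ vanish. Both are subcomplexes of dimension at most $m-2$. As $i\to+\infty$, the iterates $\varphi^i$ converge uniformly on compact subsets of $M\setminus Z_+$ to the map which retains the coordinates of types $0,1$ and normalizes. Its values lie in $Z_-$. The symmetric statement holds as $i\to-\infty$.

Choose an $m$-simplex $v_0v_1\dots v_m$ of the subdivision, with $v_j$ of type $j$, and let $e$ be the edge $v_0v_m$. It is an invariant PL arc in the interior of $M$, so it has arbitrarily small neighborhoods which are balls. Hence there is a surjection $q\colon M\to M$, equal to the identity near $\partial M$, whose only nondegenerate fiber is $e$ (see~\cite{Daverman}). Define $g_0$ by $g_0q=q\varphi$, let $\{p\}=q(e)$, and put
\[
O=q\bigl(M\setminus(Z_+\cup Z_-\cup e\cup\partial M)\bigr).
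\]
The complement of $O$ is the union of $\partial M$ and a closed set of dimension at most $m-2$. This gives (1). The convergence of $\varphi^i$ gives (2). Points inside the triangle $v_0v_{m-1}v_m$ tend to $v_0$ in forward time, and points inside $v_0v_1v_m$ tend to $v_m$ in backward time. Their images under $q$ lie in $O$, which gives (3). As a factor of $\varphi$, the map $g_0$ has zero entropy.
\end{proof}

Let $\G$ be the set of conjugates $Hg_0H^{-1}$, where $H$ is a homeomorphism of $M$ supported in a compact subset of $O$. Every $g\in\G$ satisfies Lemma~\ref{lem:model} with the same $O$ and $p$, and with its own maps $\pi_\pm$. By (2), $g$ has no periodic points in $O$. Moreover, for compact $K\subset O$, the family $\{g^i|_K\}_{i\in\mathbb Z}$ is equicontinuous, and $g^i(K)\cap K=\emptyset$ for large $|i|$.

A compact set $K\subset O$ is \emph{wandering} for $g$ if $g^i(K)\cap K=\emptyset$ for all $i\ne0$. By the above, points of $O$ are wandering, and every wandering set has a compact wandering neighborhood.

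\begin{lemma}\label{lem:wandering}
For $g\in\G$, every path in $O$ can be approximated by paths with wandering image.
\end{lemma}
\begin{proof}
Let $K\subset O$ be a compact neighborhood of $|\gamma|$, and choose $T$ with $g^i(K)\cap K=\emptyset$ for $|i|>T$. Divide $[0,1]$ into finitely many closed intervals so that the union of any two adjacent ones has wandering image. This property and the inclusion of the path in $K$ persist under small perturbations. Let $J,J'$ be disjoint intervals of the division and let $0<|i|\le T$. The paths $\gamma'$ with $g^i(\gamma'(J))\cap\gamma'(J')=\emptyset$ form an open subset of $P(M)$. It is dense, by the disjoint arcs property applied to $g^i\gamma'|_J$ and $\gamma'|_{J'}$. A path close to $\gamma$ which lies in all these finitely many sets has wandering image.
\end{proof}

For an open set $V\subset O$ let $\D(V)$ be the group of homeomorphisms of $M$ which are isotopic to the identity by an isotopy supported in a compact subset of $V$. If $V$ is connected, then $\D(V)$ acts transitively on $r$-tuples of distinct points of $V$, for every $r$.

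\begin{lemma}\label{lem:spread}
Let $V\subset O$ be connected and open, let $x\in V$, and let $\W\subset C(M)$ be an open set meeting $\langle V\rangle$. For every arc $C$ in a sufficiently small neighborhood of $x$ there is $u\in\D(V)$ with $u(C)\in\W$.
\end{lemma}
\begin{proof}
By~\eqref{eq:vietoris} there are a connected open set $V'\subset V$ and a finite set $S\subset V'$ such that every continuum $A$ with $S\subset A\subset V'$ belongs to $\W$. Choose $u'\in\D(V)$ with $u'(x)\in V'$. If $C$ is an arc close enough to $x$, then $u'(C)$ is an infinite subset of $V'$. Some $u''\in\D(V')$ maps finitely many of its points onto $S$. Put $u=u''u'$.
\end{proof}

All our perturbations have the same form. Let $g\in\G$, and let $W$ be an open set whose closure is wandering. Let $u_i\in\D(W)$ for $i\in\mathbb Z$, all but finitely many being the identity. Define $H=g^iu_ig^{-i}$ on $g^i(W)$ and $H=\id$ elsewhere. Then $g'=HgH^{-1}$ belongs to $\G$. It equals $g$ outside the sets $g^i(W)$, and
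\begin{equation}\label{eq:tower}
g'=g^i\,(u_iu_{i-1}^{-1})\,g^{1-i}\quad\text{on }g^{i-1}(W).
\end{equation}
By equicontinuity on $\overline W$, for every $\eps>0$ there is $\eta>0$, independent of $i$ and of the sequence $(u_i)$, such that
\begin{equation}\label{eq:slow}
d(u_i,u_{i-1})<\eta\quad\Longrightarrow\quad d(g',g)<\eps\ \text{ on }g^{i-1}(W).
\end{equation}
Any element of $\D(W)$ can be reached from the identity in finitely many such small steps, by following an isotopy.

A \emph{condition} is a triple $(\U,n,\V)$, where $\U,\V\subset C(M)$ are open and $n\ge1$. A map $g$ \emph{satisfies} it if $g^n(A)\in\V$ for some $A\in\U$. The maps satisfying a given condition form an open set in the uniform topology. Since arcs are dense in $C(M)$, the witness $A$ can always be taken to be an arc.

\begin{lemma}\label{lem:guide}
Let $g\in\G$, let $\U\subset C(M)$ be nonempty and open, and let $B$ be an open neighborhood of $p$. Arbitrarily close to $g$ there is an element of $\G$ satisfying $(\U,a,\langle B\rangle)$ for some $a$. There is also one satisfying $(\langle B\rangle,b,\U)$ for some $b$.
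\end{lemma}
\begin{proof}
As $M\setminus O$ is thin, there is a path in $O$ which has an initial part with image in $\U$ and ends at a point $x$ with $\pi_+(x)\in B$. By Lemma~\ref{lem:wandering} we may assume that its image is wandering. Let $W$ be a connected open neighborhood of this image with wandering closure. Lemma~\ref{lem:spread} gives an arc $C\subset W$ with $\pi_+(C)\subset B$ and a map $u\in\D(W)$ with $u(C)\in\U$.

Choose $u_i\in\D(W)$ with $u_0=u$, with $u_i=\id$ for large $|i|$, and with $d(u_i,u_{i-1})<\eta$ for all $i$. By~\eqref{eq:slow}, the resulting $g'$ is as close to $g$ as we wish. For large $a$ we have
\[
(g')^a(u(C))=Hg^a(C)=g^a(C)\subset B.
\]
The second statement follows in the same way, using $\pi_-$ and negative iterates.
\end{proof}

For $B\subset M$ define the pseudometric
\[
d_B(x,y)=\min\{d(x,y),\,d(x,B)+d(y,B)\}.
\]
We use the same symbol for the corresponding uniform distance between maps. Note that $d_B\le d\le d_B+\diam B$.

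\begin{lemma}\label{lem:wait}
Let $B$ be a connected open neighborhood of $p$. Suppose that $g\in\G$ satisfies a finite set of conditions which includes $(\U,a,\langle B\rangle)$ and $(\langle B\rangle,b,\V)$. For every $n>a+b$ and $\eps>0$ there is $g'\in\G$ with $d_B(g',g)<\eps$ which satisfies all these conditions and also $(\U,n,\V)$.
\end{lemma}
\begin{proof}
Choose an arc witnessing each given condition, and let $F$ be the union of the corresponding finite orbit segments. It is a finite union of arcs, hence thin. Put $L=n-a-b$ and
\[
B_1=(B\cap O)\setminus F,\qquad B_2=g^{-L}(B_1).
\]
These sets are open and connected, and they are dense in $B$ and $g^{-L}(B)$ respectively. Since $p\in B\cap g^{-L}(B)$, they intersect. The families
\[
\W_1=\langle B\rangle\cap\tilde g^{a}(\U),\qquad
\W_2=\tilde g^{-L}\bigl(\langle B\rangle\cap\tilde g^{-b}(\V)\bigr)
\]
are nonempty and open. By thinness, $\W_j$ contains the image of a path in $B_j$ for $j=1,2$.

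Join these two paths through a point of $B_1\cap B_2$. We get a path whose first half lies in $B_1$ and has a part with image in $\W_1$, and whose second half lies in $B_2$ and has a part with image in $\W_2$. These properties are open, so by Lemma~\ref{lem:wandering} we may assume that the whole image is wandering. Let $W$ be an open neighborhood of it with wandering closure. Let $V_j\subset W\cap B_j$ be a connected open neighborhood of the $j$-th half. Apply Lemma~\ref{lem:spread} twice at the common point of the two halves. We obtain an arc $C\subset V_1\cap V_2$ and maps $v_j\in\D(V_j)$ with $v_j(C)\in\W_j$.

Define a homeomorphism $h$ by
\[
h=v_1^{-1}\text{ on }W,\qquad h=g^Lv_2g^{-L}\text{ on }g^L(W),\qquad h=\id\text{ elsewhere}.
\]
It is supported in $B\setminus F$. Hence $hg$ satisfies all the given conditions, and $d_B(hg,g)=0$. Let $A=g^{-a}v_1(C)\in\U$. As the sets $g^i(W)$ are pairwise disjoint, the $hg$-orbit of $A$ is affected by $h$ only at times $a$ and $a+L$. Thus
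\[
(hg)^a(A)=C,\qquad (hg)^{a+L}(A)=g^Lv_2(C),\qquad (hg)^n(A)=g^{L+b}v_2(C)\in\V.
\]
So $hg$ also satisfies $(\U,n,\V)$.

Conditions are open, so it remains to approximate $hg$ by elements of $\G$. Put $u_i=\id$ for $i<0$, $u_i=v_1^{-1}$ for $0\le i<L$, and $u_L=v_2v_1^{-1}$. For $i>L$ let $u_i$ return to the identity in steps smaller than $\eta$. By~\eqref{eq:tower}, the resulting $g'\in\G$ equals $hg$ outside the sets $g^{i-1}(W)$ with $i>L$. On those sets $hg=g$, and by~\eqref{eq:slow} the map $g'$ is uniformly close to $g$ there when $\eta$ is small.
\end{proof}

\begin{theorem}\label{thm:manifold}
The uniform closure of $\G$ contains a map $f$ such that $\tilde f$ is mixing. It also contains a map $f$ of zero entropy such that $\tilde f$ is weakly mixing.
\end{theorem}
\begin{proof}
Let $\U_1,\U_2,\dots$ be a base of nonempty open sets of $C(M)$. Let $B_k$ be a connected open neighborhood of $p$ with $\diam B_k<2^{-k}$. For $k\ge1$ we construct maps $g_k\in\G$, integers $N_1<N_2<\cdots$, and finite sets of conditions $\mathcal C_1\subset\mathcal C_2\subset\cdots$ such that $g_k$ satisfies $\mathcal C_k$ and:
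\begin{enumerate}[(i)]
\item for each $j\le k$, the set $\mathcal C_k$ contains conditions $(\U_j,a,\langle B_k\rangle)$ and $(\langle B_k\rangle,b,\U_j)$ with $a,b<N_k/2$;
\item $\mathcal C_{k+1}$ contains $(\U_i,n,\U_j)$ whenever $i,j\le k$ and $N_k\le n<N_{k+1}$;
\item $d(g_{k+1},g_k)<2^{1-k}$.
\end{enumerate}
Two applications of Lemma~\ref{lem:guide} give $g_1$, $\mathcal C_1$ and $N_1$. Suppose that $g_k$ is given. First apply Lemma~\ref{lem:guide} finitely many times to obtain the conditions required in (i) for $k+1$. Each perturbation is taken small enough to preserve the conditions already achieved. Now choose $N_{k+1}>N_k$ so that (i) holds for $k+1$. Only then do we treat the finitely many triples $(i,j,n)$ in (ii). For each of them apply Lemma~\ref{lem:wait} with $B=B_k$, preserving all conditions achieved so far. This is possible by (i) for $k$. Call the result $g_{k+1}$. The total change in $d_{B_k}$ can be kept below $2^{-k}$, which gives (iii).

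Let $f=\lim g_k$. Suppose that $i,j\le k$ and $n\ge N_k$. By (ii), all $g_l$ with $l$ large satisfy $(\U_i,n,\U_j)$. By compactness of $C(M)$ there is $A\in\overline{\U_i}$ with $f^n(A)\in\overline{\U_j}$. Every nonempty open set contains some $\overline{\U_i}$, so $\tilde f$ is mixing.

For the second statement we apply Baire's theorem in the complete metric space $\overline\G$. Fix four members $\U,\V,\U',\V'$ of the base. The maps which satisfy both $(\U,n,\V)$ and $(\U',n,\V')$ for some $n$ form an open set. It is dense: given $g\in\G$, choose $B$ of small diameter, apply Lemma~\ref{lem:guide} four times, and then apply Lemma~\ref{lem:wait} twice with the same large $n$. So $\tilde f$ is weakly mixing for generic $f\in\overline\G$.

For a finite open cover $\mathcal A$ and fixed $n$, the least cardinality of a subcover of $\bigvee_{i<n}f^{-i}\mathcal A$ is upper semicontinuous in $f$. The entropy of $f$ with respect to $\mathcal A$ is an infimum of upper semicontinuous functions, so it is upper semicontinuous too. Using a sequence of covers with mesh tending to zero, we see that the maps of zero entropy form a $G_\delta$ set. This set contains $\G$, so a generic $f\in\overline\G$ also has zero entropy.
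\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $X$ is a Peano continuum. Clearly (2) implies (1), and (1) implies (3) by Lemma~\ref{lem:dap}. Assume (3). Choose positive numbers $\rho_k$ with arbitrarily small sum. By Theorem~\ref{thm:ext} there are $\eps_k$ satisfying the hypotheses of Theorem~\ref{thm:construction}, which gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For curves, combine Theorems~\ref{thm:main} and~\ref{thm:menger}. A compact manifold is an ANR, and it has the disjoint arcs property if its dimension is at least three. In dimension one, two copies of a nonconstant path cannot be approximated by disjoint paths. In dimension two the same is true of two arcs crossing inside a disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $\tilde f$ is exact. By Lemma~\ref{lem:dap}, $X$ has the disjoint arcs property. If $\dim X=1$, then $X$ is the Menger curve. Otherwise the hypothesis on $X$ implies that it is $LC^1$, and $\pi_1(X)$ is finite by Lemma~\ref{lem:pi1}.

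Conversely, let $X$ be the Menger curve. By the last assertion of Theorem~\ref{thm:ext}, we may apply Theorem~\ref{thm:construction} with $\rho_0=\diam X$ and $\eps_0=2\diam X$. Any two paths then form an $\eps_0/2$-chain, so $\tilde f$ is exact and has dense periodic points. In the remaining case $\dim X\ge2$, so $X$ is $LC^1$. Lemma~\ref{lem:bounded} then supplies the additional hypothesis of Theorem~\ref{thm:construction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
The maps given by Corollary~\ref{cor:near} and Theorem~\ref{thm:manifold} are near-homeomorphisms. Apply Lemma~\ref{lem:brown}. The required properties pass to natural extensions.
\end{proof}

We finish by showing that the disjoint arcs property is not sufficient for arbitrary Peano continua.

\begin{example}\label{ex}
Let $\mu\subset[0,1]^3$ be the standard Menger sponge, let $Q=[-1,0]\times[0,1]^2$, and put $X=\mu\cup Q$. This Peano continuum has the disjoint arcs property, but $\tilde f$ is not transitive for any $f\colon X\to X$.

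Divide $Q$ into cubes of side $3^{-k}$, replace each by its standard sponge, and let $X_k$ be the union of these sponges and $\mu$. It is a Peano curve with no nonempty planar open subset. Any two of these sponges containing a point $x$ are linked by a chain of sponges in which consecutive ones share a Sierpi\'nski carpet containing $x$. Sponges have no local cut points and carpets have no isolated points, so $X_k$ has no local cut points. By Theorem~\ref{thm:menger} it has the disjoint arcs property. Every path in $X$ is approximated by paths in $X_k$ as $k\to\infty$, so $X$ has this property too.

Suppose that $\tilde f$ is transitive. Then so is $f$. Hence there are $n\ge1$ and a closed Euclidean ball $E$ inside the open cube $Q$ with $f^n(E)\subset X\setminus Q\subset\mu$. Write $f^n|_E=\ell\psi$, where $\psi\colon E\to T$ is a monotone surjection and $\ell$ is light. The Peano continuum $T$ is unicoherent, being a monotone image of a ball, and $\dim T\le1$ because $\ell$ is light. So $T$ is a dendrite or a point (see~\cite{Kuratowski}).

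If $T$ is a dendrite, choose $c\in T$ separating the images of two interior points of $E$. All continua in $\Int E$ which pass close enough to both points have $c$ in their $\psi$-image. If $T=\{c\}$, this is true of all continua in $\Int E$. In either case there is a nonempty open family of continua whose $f^n$-images all contain $\ell(c)$. A dense orbit of $\tilde f$ enters this family twice, which contradicts Lemma~\ref{lem:disjoint}.
\end{example}

\begin{thebibliography}{99}
\bibitem{AIM} G. Acosta, A. Illanes and H. M\'endez-Lango, \emph{The transitivity of induced maps}, Topology Appl. \textbf{156} (2009), 1013--1033.
\bibitem{AAN} E. Akin, J. Auslander and A. Nagar, \emph{Dynamics of induced systems}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 2034--2059.
\bibitem{Anderson} R. D. Anderson, \emph{One-dimensional continuous curves and a homogeneity theorem}, Ann. of Math. \textbf{68} (1958), 1--16.
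\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.
\bibitem{AKS} J. Auslander, S. Kolyada and L. Snoha, \emph{Functional envelope of a dynamical system}, Nonlinearity \textbf{20} (2007), 2245--2269.
\bibitem{Banks} J. Banks, \emph{Chaos for induced hyperspace maps}, Chaos Solitons Fractals \textbf{25} (2005), 681--685.
\bibitem{BM} M. Barge and J. Martin, \emph{The construction of global attractors}, Proc. Amer. Math. Soc. \textbf{110} (1990), 523--525.
\bibitem{BS} W. Bauer and K. Sigmund, \emph{Topological dynamics of transformations induced on the space of probability measures}, Monatsh. Math. \textbf{79} (1975), 81--92.
\bibitem{Bestvina} M. Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc. \textbf{71} (1988), no.~380.
\bibitem{Brown} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.
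\bibitem{BFM} J. Bryant, S. Ferry and W. Mio, \emph{$UV^k$-mappings on homology manifolds}, Algebr. Geom. Topol. \textbf{13} (2013), 2141--2170.
\bibitem{CGR} J. Camargo, C. Garc\'ia and A. Ram\'irez, \emph{Transitivity of the induced map $C_n(f)$}, Rev. Colombiana Mat. \textbf{48} (2014), 235--245.
\bibitem{CD} B. Carvalho and U. Darji, \emph{Shadowing in the hyperspace of continua}, arXiv:2408.12688.
\bibitem{Chig} A. Chigogidze, \emph{Inverse spectra}, North-Holland, 1996.
\bibitem{Daverman} R. J. Daverman, \emph{Decompositions of manifolds}, Academic Press, 1986.
\bibitem{FH} A. Fathi and M. Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque \textbf{49} (1977), 37--59.
\bibitem{Hu} S.-T. Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.
\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.
\bibitem{JO} D. Jeli\'c and P. Oprocha, \emph{On recurrence and entropy in hyperspace of continua in dimension one}, arXiv:2501.05801.
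\bibitem{JO2} D. Jeli\'c and P. Oprocha, \emph{On limit sets and equicontinuity in the hyperspace of continua in dimension one}, arXiv:2602.23264.
\bibitem{Kuratowski} K. Kuratowski, \emph{Topology, Vol.~II}, Academic Press, 1968.
\bibitem{KO} D. Kwietniak and P. Oprocha, \emph{Topological entropy and chaos for maps induced on hyperspaces}, Chaos Solitons Fractals \textbf{33} (2007), 76--86.
\bibitem{Nadler} S. B. Nadler, Jr., \emph{Hyperspaces of sets}, Marcel Dekker, 1978.
\bibitem{Peris} A. Peris, \emph{Set-valued discrete chaos}, Chaos Solitons Fractals \textbf{26} (2005), 19--23.
\bibitem{Walters} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.
\end{thebibliography}

\end{document}
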